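\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BW}{\mathtt{BW}}
\newcommand{\SJ}{\mathtt{SJ}}
\newcommand{\Jor}{\mathtt{Jor}}
\newcommand{\Lie}{\mathtt{Lie}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{Special Identities for Post-Jordan and Pre-Jordan Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each identity of special Jordan algebras splits into identities for the Jordan and pre-Jordan products in a tridendriform algebra. We prove that, in characteristic 0, the split identities imply all multilinear identities of arity $n$ for these products if and only if $n \le 28$. The same holds for the pre-Jordan product in a dendriform algebra. The identities were previously known in arities $\le 6$ (tridendriform) and $\le 8$ (dendriform). Our theorem confirms, in characteristic 0, the conjectures of Bagherzadeh, Bremner and Madariaga on post-Jordan identities of arities 7 and 8. It disproves their conjecture that splitting an operad commutes with passing to a suboperad. The identity of arity 29 is constructed from a tetrad eater of degree 6.
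\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Splitting the identities of Jordan algebras}

A tridendriform algebra has three operations $\prec,\curlywedge,\succ$ whose sum is associative. It carries the Jordan and pre-Jordan products
\[
a\circ b=a\curlywedge b+b\curlywedge a,\qquad a\bullet b=a\prec b+b\succ a .
\]
Dendriform algebras are those with $\curlywedge=0$. Bagherzadeh, Bremner and Madariaga \cite{BBM} computed the identities of arity $\le4$ for $\circ$ and $\bullet$, took them as the definition of post-Jordan algebras, and showed that they imply all identities of arity $\le 6$.

These defining identities can also be obtained from the Jordan identity by \emph{splitting}, the trisuccessor construction of \cite{BBGN}. One can equally split the \emph{s-identities}, such as Glennie's \cite{Glennie}, which hold in special Jordan algebras but not in all Jordan algebras. The commutative diagram conjecture of \cite[\S7.2]{BBM} predicts that this accounts for every identity of $\circ$ and $\bullet$. We determine exactly the arities in which it does.

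\subsection{Overview of results and methods}

\subsubsection{Results}

Let $\BW$ be the free operad on a commutative operation $\circ$ and an operation $\bullet$ without symmetry. Let $E(n)\colon\BW(n)\to\Sigma\mathtt{TriDend}(n)$ be the expansion map given by the formulas above. Let $\SJ$ be the image of the Jordan operad $\Jor$ in the associative operad, and let $\Sp(n)$ be the kernel of $\Jor(n)\to\SJ(n)$.

\begin{theorem}\label{main}
Over a field of characteristic $0$, let $\mathcal I\subseteq\BW$ be the operad ideal generated by the splittings of all multilinear identities of special Jordan algebras. Then
\[
\ker E(n)=\mathcal I(n)\quad\Longleftrightarrow\quad n\le 28 .
\]
The same statement holds for the pre-Jordan product in the free dendriform algebra.
\end{theorem}

\begin{corollary}\label{low}
In characteristic $0$, every identity of arity $\le7$ for $\circ$ and $\bullet$ in the free tridendriform algebra follows from the post-Jordan identities. Modulo the post-Jordan identities, those of arity $8$ form a direct sum of $255$ copies of the space $\Sp(8)$, one for each nonempty set of variables. This sum has dimension $10710$.
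\end{corollary}

\subsubsection{Methods}

The free tridendriform algebra is free as an associative algebra. We construct derivations that turn its generators into polynomials in new variables. This reduces the problem to asking when a non-Jordan polynomial becomes Jordan after a substitution. We answer that question, in the range needed, by evaluation in two special Jordan algebras.

The only input that depends on a computer is the following published information. There are no s-identities of arity $\le7$ \cite{Glennie,BP}, and $\dim\Sp(8)=42$. (By \cite{KV}, the special identities of arity 8 for Jordan dialgebras have dimension $8\dim\Sp(8)$. By \cite[Theorem 53]{BP}, they form the module $[431]\oplus[422]\oplus2[332]\oplus[3311]\oplus[3221]$ of dimension 336.) The dimensions of $\Jor(k)$ for $k\le8$ are $1,1,3,11,55,330,2345,19089$ \cite{DH}. Therefore
\begin{equation}\label{dims}
\dim\SJ(k)=1,\ 1,\ 3,\ 11,\ 55,\ 330,\ 2345,\ 19047\qquad(k=1,\dots,8).
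\end{equation}
See \cite{MS} for a direct computation of the modules $\SJ(k)$ over $\mathbb Q$. The proof for $n\ge29$ does not use \eqref{dims}.

\subsubsection{Terminology and notation}

The field $\FF$ has characteristic 0. We write $A^1$ for the algebra $A$ with a unit adjoined, and $[\lambda]$ for the irreducible module of a partition $\lambda$. In an associative algebra we put
\[
a\cdot b=ab+ba,\qquad D_{a,b}\,c=[[a,b],c]=a\cdot(b\cdot c)-b\cdot(a\cdot c).
\]
The \emph{Jordan polynomials} $\SJ\la X\ra\subseteq\FF\la X\ra$ are generated by $X$ under $a\cdot b$.

\subsection{Earlier work}

For dialgebras the commutative diagram conjecture is a theorem of Kolesnikov and Voronin \cite{KV}. For trialgebras it follows from the work of Gubarev and Kolesnikov \cite{GK}, who identify triplication with an exact functor, the Hadamard product with $\mathtt{ComTriAss}$. They point out that the corresponding problems for pre- and post-algebras are much less understood. The closest results to ours are the computations of \cite{BBM} in arity $\le6$, and those of Bremner and Madariaga \cite{BM} for the pre-Jordan product in arity $\le8$.

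We use several known tools. The double of a split algebra comes from \cite{GK}. Tetrads go back to Cohn \cite{Cohn}, and tetrad eaters to Zelmanov \cite{Z}. Our second test algebra is the Grassmann envelope of the Jordan superalgebra of vector type, whose realization by differential operators is due to McCrimmon \cite{McC}. Lemma \ref{separate} is modelled on the duality between Lie polynomials and the indecomposables of a shuffle algebra \cite{Reu}.

\section{Preliminaries on split algebras}

We treat two cases together: the \emph{post case}, and the \emph{pre case}, in which $\curlywedge=0$.

\subsection{Doubles and splittings}

\begin{definition}
\cite{BBGN}, \cite{GK}.
Let $G$ be a vector space with bilinear operations $\prec,\curlywedge,\succ$, and let $\bar G$ be a copy of it. The \textbf{double} $\widehat G=G\oplus\bar G$ has the product
\[
ab=a\prec b+a\curlywedge b+a\succ b,\quad
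\bar ab=\overline{a\prec b},\quad
a\bar b=\overline{a\succ b},\quad
\bar a\bar b=\overline{a\curlywedge b}.
\]
For a variety $\mathcal V$ of algebras, $G$ is a \textbf{split $\mathcal V$-algebra} if $\widehat G\in\mathcal V$. Let $f$ be a multilinear polynomial and $L$ a nonempty set of its variables. Barring the variables in $L$ gives an element $\overline{f_L}$, and we call $f_L$ a \textbf{splitting} of $f$.
\end{definition}

The map $a\mapsto a+\bar a$ is a homomorphism $G\to\widehat G$, so $f=\sum_Lf_L$ on $G$. Hence split $\mathcal V$-algebras are defined by the splittings of the identities of $\mathcal V$. Split associative algebras are the (tri)dendriform algebras.

If $\mathcal V$ is commutative, then $a\prec b=b\succ a$, and we write $\bullet,\circ$ for $\prec,\curlywedge$. Split Jordan algebras are the post-Jordan (resp.~pre-Jordan) algebras; see \cite[\S6.3]{BBM}. For a (tri)dendriform algebra $G$, the double of $(G,\circ,\bullet)$ is $(\widehat G,\cdot)$. In particular $\mathcal I(n)\subseteq\ker E(n)$ for all $n$.

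\subsection{The double of a free split algebra}

\begin{lemma}\label{coproduct}
Let $G$ be the free split $\mathcal V$-algebra on $X$. Let $C$ be the coproduct in $\mathcal V$ of the subalgebra $G\subseteq\widehat G$ and the free algebra on $\bar X$.
\begin{enumerate}
\item[(a)] In the post case $\widehat G\cong C$. In the pre case $\widehat G$ is the quotient of $C$ by its part of degree $\ge2$ in $\bar X$. In both cases we regard $\bar G$ as a subspace of $C$.
\item[(b)] For $x\in X$ there is a derivation $d_x$ of $C$ that sends $x$ to $\bar x$, and kills $\bar X$ and all elements of $G$ not involving $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C_0=G\oplus I$ be $C$ or the stated quotient, where $I$ is the ideal generated by $\bar X$. The natural map $C_0\to\widehat G$ sends $u\in I$ to an element $\overline{r(u)}$. On $I$ define
\[
u\prec v=u\,r(v),\qquad u\succ v=r(u)\,v,\qquad u\curlywedge v=uv .
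\]
Then $r\colon I\to G$ preserves the three operations. The map $u+\bar v\mapsto(r(u)+u,\,r(u)+v)$ embeds the algebra $\widehat I$ in $C_0\times C_0$, so $I$ is a split $\mathcal V$-algebra. Hence $x\mapsto\bar x$ extends to a morphism $s\colon G\to I$, and $rs=\mathrm{id}$.

Since $rs=\mathrm{id}$, the space $s(G)$ is closed under multiplication by $G$. Thus $G+s(G)$ is a subalgebra containing the generators of $C_0$. So $s$ is onto, and $r$ is bijective.

(b) Send $a\in G$ to the component of $\bar a$ whose only barred letter is a single $\bar x$. This is a derivation $G\to C$. It extends to $C$ by the universal property, applied to $C\otimes\FF[\epsilon]/(\epsilon^2)$.
\end{proof}

\section{Free dendriform and tridendriform algebras}

Let $T$ be the free (tri)dendriform algebra on $X$, and let $A$ be $T$ with its associative product. Let $R$ be the coproduct of $A$ and $\FF\la\bar X\ra$, so that $\bar T\subseteq R$. The defining relations of $T$ do not permute the variables. Hence $A$ and $R$ are graded by the underlying word in $X$, where bars are ignored. For $K\subseteq X$, a subscript $K$ denotes the component that is multilinear in the variables $K$.

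Let $S\subseteq T$ be generated by $X$ under $\circ$ and $\bullet$. It is a Jordan subalgebra of $(A,\cdot)$, and we write $S^2=S\cdot S$. Let $\widetilde S$ be the Jordan subalgebra of $(R,\cdot)$ generated by $S$ and $\bar X$. It contains $\bar S$.

The freeness of $A$ is known \cite{LR,NT}. We need the following form of it.

\begin{lemma}\label{free}
The algebra $A$ is freely generated by $Y^0=\{y\mid\bar y\in\bar XR^1\}$, and hence by any graded complement of $A^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{coproduct}, the map $a\otimes y\mapsto a\bar y$ is a bijection $A^1\otimes Y^0\to\bar T$. In each term of $\overline{ay}-a\bar y$, the part before the first barred letter has smaller degree than $a$. By triangularity, multiplication $A^1\otimes Y^0\to A$ is also bijective.
\end{proof}

\begin{definition}
In the pre case, let $\Delta$ be the derivation of $R$ with $\Delta a=\bar a$ for $a\in A$ and $\Delta\bar X=0$. In the post case, let $\varphi$ be the endomorphism of $R$ that fixes $\bar X$ and sends $a\in A$ to $a+\bar a$. Then $\varphi-1$ is locally nilpotent, and $\Delta=\log\varphi$ is a derivation.

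For $L\subseteq X$, let $\Delta_L$ be the component of $\Delta$ that raises the multidegree in $\bar X$ by $L$. Let $\mathfrak g_K$ be the span of the iterated commutators of $\Delta_{L_1},\dots,\Delta_{L_r}$, where $K=L_1\sqcup\dots\sqcup L_r$ and $r\ge1$.
\end{definition}

Every $\xi\in\mathfrak g_K$ is a derivation of $R$ that preserves underlying words and preserves $\widetilde S$. It kills $A_M$ unless $K\subseteq M$, and so it kills $(A^2)_K$. It maps $A_K$ into $\FF\la\bar K\ra$, and $S_K$ into $\SJ\la\bar K\ra$.

\begin{lemma}\label{separate}
If $y\in A_K$ and $\xi y=0$ for all $\xi\in\mathfrak g_K$, then $y\in A^2$.
\end{lemma}

\begin{proof}
First let $h\in R$ be multilinear with a fixed set of $s$ barred letters, and suppose $\Delta h=0$. In the post case this means $\varphi h=h$. For each ordering of the barred letters, $h$ determines a tensor in $(A^1)^{\otimes(s+1)}$. In $\Delta h$ (resp.~$\varphi h-h$), take the terms whose new barred letters all lie in the $j$-th factor. They are obtained by applying $a\mapsto\bar a$, $1\mapsto0$ to that factor, and this map has kernel $\FF$. Hence $h\in\FF\la\bar X\ra$.

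Now let $0\ne y\in Y^0_K$. We must find $\xi$ with $\xi y\ne0$. We may assume that $y$ has a single underlying word, with first letter $x$. By the first paragraph, $\Delta_{L_r}\cdots\Delta_{L_1}y\ne0$ for some decomposition $K=L_1\sqcup\dots\sqcup L_r$. Since $\bar y\in\bar xR^1$, we have $\Delta y\in\bar xR^1$, so $\Delta_Ly=0$ unless $x\in L$. Therefore $x\in L_1$, and
\[
[\Delta_{L_r},[\cdots,[\Delta_{L_2},\Delta_{L_1}]\cdots]]\,y=\Delta_{L_r}\cdots\Delta_{L_1}y\ne0.\qedhere
\]
\end{proof}

\section{Tetrads}

\begin{definition}
Let $h\mapsto h^*$ be reversal in a free associative algebra, and put $\{h\}=h+h^*$. Let $Q$ be the quotient of the reversible polynomials ($h=h^*$) by the Jordan polynomials, and $Q(k)$ its multilinear part of arity $k$. For Jordan polynomials $a,b,c,d$, the \textbf{tetrad} $\tau(a,b,c,d)$ is the class of $\{abcd\}$ in $Q$. We write $\sim$ for congruence modulo Jordan polynomials.
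\end{definition}

The space $Q$ is a Jordan bimodule over the Jordan polynomials. Since $\{abc\}$ is Jordan, $\tau$ is alternating. It follows that
\begin{equation}\label{basic}
\{[a,b]cd\}\sim2\{abcd\},\qquad [a,b]\cdot[c,d]\sim4\{abcd\}.
\end{equation}
From $x\cdot\{xabc\}=\{x^2abc\}+x\{abc\}x$ we also get $\tau(x^2,a,b,c)=x\cdot\tau(x,a,b,c)$.

\subsection{A tetrad eater of degree 6}

The following polynomial is familiar from Zelmanov's theory of prime Jordan algebras \cite{Z}. We claim no novelty for the lemma, but we prove the form that we use.

\begin{lemma}\label{eater}
Let $c=[[x,y]^2,x]$. For all Jordan polynomials $a,b,d,e$, the polynomials $[c,e]$, $\{[c,e]abd\}$ and $[c,\{abde\}]$ are Jordan.
\end{lemma}

\begin{proof}
Put $k=[x,y]$ and $D=D_{x,y}$. The polynomials
\[
k^2=x\cdot(yxy)-xy^2x-yx^2y,\qquad 2kak=k^2\cdot a-D^2a
\]
are Jordan. Hence so are $[c,e]=D_{k^2,x}e$ and $\{k(Da)b\}=\{k^2ab\}-(kak)\cdot b$. By \eqref{basic}, $\tau(x,y,Da,b)=0$.

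Linearize this relation in $x$, in the direction $x^2$. Since $\tau(x^2,y,Da,b)=x\cdot\tau(x,y,Da,b)=0$, we obtain $\tau(x,y,D_{x^2,y}a,b)=0$. Now
\[
D_{x^2,y}a=x\cdot Da+k\cdot[x,a].
\]
Linearizing $\tau(x^2,a,b,c)=x\cdot\tau(x,a,b,c)$ shows that $\tau$ is a derivation in each argument, so $\tau(x,y,x\cdot Da,b)=0$. Therefore $\tau(x,y,k\cdot[x,a],b)=0$.

Setting $a=y$ gives $\tau(x,y,k^2,b)=0$. Linearizing this in $y$, in the direction $a$, gives $\tau(x,a,k^2,b)=0$. By \eqref{basic}, $\{cab\}\sim0$.

Consequently $\{cabd\}$ is alternating in $a,b,d$ modulo $\sim$, and
\[
0\sim d\cdot\{cab\}=\{cdab\}-\{[c,d]ab\}+\{cabd\}\sim2\{cabd\}.
\]
Then $\{cabde\}$ is alternating in $a,b,d,e$ modulo $\sim$, and
\[
0\sim e\cdot\{cabd\}=\{ceabd\}-\{[c,e]abd\}+\{cabde\}\sim-\{[c,e]abd\}.
\]
Finally, $[c,\{abde\}]$ is a sum of four tetrads, each with an entry $[c,-]$.
\end{proof}

\subsection{Proper polynomials}

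Call a multilinear element of $Q$ or $\SJ$ \textbf{proper} if it vanishes whenever one variable is set to 1. Write $Q^0(k)$ and $\SJ^0(k)$ for the proper parts. Setting $x=1$ is a left inverse of $g\mapsto\frac12x\cdot g$, and it commutes with multiplication by the other variables. Hence
\[
\dim Q(k)=\sum_j\binom kj\dim Q^0(j),
\]
and likewise for $\SJ$, with $\SJ(0)=\FF$. Since $\dim Q(k)=k!/2-\dim\SJ(k)$ for $k\ge2$, equation \eqref{dims} gives $Q(k)=0$ for $k\le3$, and
\begin{equation}\label{properdims}
\dim Q^0(k)=1,\ 0,\ 15,\ 35,\ 343\qquad(k=4,\dots,8).
\end{equation}
Similarly $\dim\SJ^0(m)=0,2,2,24$ for $m=2,\dots,5$. Lie polynomials of odd degree are Jordan, and so is $[x,y]^2$. Thus $\SJ^0(3)=\Lie(3)=[21]$, $\SJ^0(4)=[2^2]$, and by the known decomposition of $\Lie(5)$ \cite{Reu},
\[
\SJ^0(5)=\Lie(5)=[41]\oplus[32]\oplus[2^21]\oplus[31^2]\oplus[21^3].
\]
Put $D_{ij}=D_{x_i,x_j}$. The polynomials
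\begin{gather*}
u=D_{12}x_1,\qquad q=[x_1,x_2]^2,\qquad v=(D_{12}D_{13}-D_{13}D_{12})x_1,\\
w=\tfrac1{24}\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)D_{\sigma1,\sigma2}D_{\sigma3,\sigma4}\,x_1
\end{gather*}
are highest weight vectors for $[21]$, $[2^2]$, $[31^2]$ and $[21^3]$ respectively.

\subsection{Two test algebras}

Let $J$ be a Jordan subalgebra of an associative algebra. An element of $Q$ can be evaluated on $J$, with values taken modulo $J$. We say that it \textbf{vanishes on $J$} if all these values are 0.

\subsubsection{The Clifford algebra}

Let $V$ have an orthonormal basis $e_1,e_2,\dots$. Identify its Clifford algebra with $\Lambda V$, and put $J_1=\FF\oplus V$. For $a,b,c,d\in V$ we have
\[
D_{a,b}c=4(b,c)a-4(a,c)b,\qquad\tau(a,b,c,d)=2\,a\wedge b\wedge c\wedge d .
\]
The polynomials $u,q$ are nonzero on $J_1$, so $J_1$ has no identity in $\SJ(m)$ for $m\le4$. The formula for $D$ shows that $v,w$ are identities of $J_1$. The other three summands of $\Lie(5)$ have highest weight vectors
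\begin{equation}\label{three}
(\ad x_1)^4x_2,\qquad D_{12}^2x_1,\qquad D_{23}D_{12}x_1+D_{31}D_{12}x_2+D_{12}^2x_3,
\end{equation}
with values $16e_2$, $-16e_1$, $32e_3$ at $x_i=e_i$. So the identities of $J_1$ in $\SJ(5)$ are exactly $[31^2]\oplus[21^3]$.

\subsubsection{Matrices of differential operators}

Let $\Gamma$ be the Grassmann algebra on $\gamma_1,\gamma_2,\dots$. Let $\partial=d/dt$ act on $\Gamma[t]$, and denote derivatives by primes. Let $J_2$ consist of the matrices
\[
\la f,\alpha\ra=\begin{pmatrix}f&\alpha\partial+\frac12\alpha'\\ \alpha&f\end{pmatrix},
\qquad f\in\Gamma[t]\text{ even},\quad\alpha\in\Gamma[t]\text{ odd}.
\]
This is a Jordan algebra, since
\[
\la f,\alpha\ra\cdot\la g,\beta\ra=\la\,2fg+\tfrac12(\alpha\beta'-\alpha'\beta),\ 2f\beta+2g\alpha\,\ra .
\]
For $x_i=\la f_i,\alpha_i\ra$ we obtain
\begin{equation}\label{Dformula}
D_{12}x_3=\la\,2\alpha_1\alpha_2f_3'+\alpha_1\alpha_3f_2'-\alpha_2\alpha_3f_1',\ \ 2\alpha_1\alpha_2\alpha_3'-(\alpha_1\alpha_2)'\alpha_3\,\ra .
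\end{equation}
Write $\pi_k=\alpha_1\cdots\alpha_k$. Repeated use of \eqref{Dformula} gives
\begin{align*}
u&=\la3\pi_2f_1',\,3\pi_2\alpha_1'\ra,\qquad
v=\la-6\pi_3\alpha_1'f_1',\,0\ra,\qquad
w=\la w_0,\,5\pi_4\alpha_1''\ra,\\
w_0&=5\pi_4f_1''+2(\pi_4'+\alpha_1'\alpha_2\alpha_3\alpha_4)f_1'
+2\alpha_1\alpha_1'(\alpha_3\alpha_4f_2'-\alpha_2\alpha_4f_3'+\alpha_2\alpha_3f_4').
\end{align*}
If $f_1=f_2=0$, then $[x_1,x_2]=2\pi_2\partial+\operatorname{diag}(\frac32,\frac12)\,\pi_2'$, and so $q=\la\frac32\pi_2\alpha_1'\alpha_2',0\ra$.

Let $\theta$ be one more odd constant, and put $\Phi\la f,\alpha\ra=\alpha+\theta f'$. For a matrix $M$ with entries $m_{ij}=\sum_rm_{ij,r}\partial^r$, define
\[
\rho(M)=\tfrac12m_{22,2}+\theta(m_{21,0}-m_{12,1}),\qquad
\kappa(M)=m_{22,1}-\tfrac34m_{22,2}' .
\]
Both maps vanish on $J_2$.

\begin{lemma}\label{rho}
On $J_2$ we have
\[
\rho(\tau(x_1,\dots,x_4))=\Phi(x_1)\cdots\Phi(x_4),\qquad\kappa(\tau(x_1,\dots,x_4))=0,
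\]
and $\kappa(x_0\cdot\tau(x_1,\dots,x_4))$ is the coefficient of $\theta$ in $\Phi(x_0)\Phi(x_1)\cdots\Phi(x_4)$.
\end{lemma}

\begin{proof}
All expressions are multilinear and alternating in $x_1,\dots,x_4$. Elements $\la f,0\ra$ commute, so by \eqref{basic} all expressions vanish if two of these four arguments have that form. Two cases remain.

For $x_i=\la0,\alpha_i\ra$, the matrix $\{x_1x_2x_3x_4\}$ is diagonal, and $m_{22}=2\pi_4\partial^2+\frac32\pi_4'\partial$ up to a term of order 0.

For the arguments $\la f,0\ra,\la0,\alpha\ra,\la0,\beta\ra,\la0,\gamma\ra$ it is antidiagonal. Put $h=f(\alpha\beta\gamma'-\alpha'\beta\gamma)$. Then $m_{21}=h-f'\alpha\beta\gamma$, and $m_{12}=(h-2f'\alpha\beta\gamma)\partial$ up to a term of order 0.

This gives the first two formulas. After multiplication by $x_0=\la f_0,\alpha_0\ra$, the value of $\kappa$ is $f_0'\pi_4$ in the first case and $-\alpha_0f'\alpha\beta\gamma$ in the second, as claimed.
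\end{proof}

The \emph{type} of a monomial in $\theta,\alpha_i^{(j)},f_i^{(j)}$ is what remains when the indices $i$ are forgotten. Projection onto a type commutes with linear changes of the variables $x_i$. Table \ref{values} is read off from Lemma \ref{rho} and the values of $u,q,v,w$. Each row gives one type component of a value, up to a nonzero scalar.

Except in row 9, this component is a highest weight vector of weight $\lambda$. In row 9 we project further, onto the part skew in the factors $\alpha'$ and $f''$. This gives a nonzero multiple of the highest weight vector $\theta\pi_6(\alpha_1'f_2''-\alpha_2'f_1'')$. Thus in each row $[\lambda]$ occurs among the values of the linearizations of the element, and these linearizations are proper.

\begin{table}[ht]
\begin{tabular}{rclcllr}
\toprule
row&arity&element of $Q$&map&component&$\lambda$&$\dim[\lambda]$\\
\midrule
1&6&$\tau(u,x_1,x_3,x_4)$&$\rho$&$\theta\pi_4\alpha_1'f_1'$&$31^3$&10\\
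2&6&$\tau(u,x_3,x_4,x_5)$&$\rho$&$\theta\pi_5f_1''$&$21^4$&5\\
\midrule
3&7&$u\cdot\tau(x_1,x_3,x_4,x_5)$&$\kappa$&$\pi_5\alpha_1'f_1'$&$31^4$&15\\
4&7&$u\cdot\tau(x_3,x_4,x_5,x_6)$&$\kappa$&$\pi_6f_1''$&$21^5$&6\\
5&7&$\tau(q,x_3,x_4,x_5)$&$\rho$&$\theta\pi_5(\alpha_1'\alpha_2')'$&$2^21^3$&14\\
\midrule
6&8&$\tau(v,x_2,x_4,x_5)$&$\rho$&$\theta\pi_5\alpha_1'\alpha_2'f_1'$&$321^3$&64\\
7&8&$\tau(v,x_4,x_5,x_6)$&$\rho$&$\theta\pi_6\alpha_1'f_1''$&$31^5$&21\\
8&8&$\tau(w,x_5,x_6,x_7)$&$\rho$&$\pi_7\alpha_1''$&$21^6$&7\\
9&8&$\tau(w,x_2,x_5,x_6)$&$\rho$&$\theta\pi_6(2\alpha_1'f_2''+7\alpha_2'f_1'')$&$2^21^4$&20\\
10&8&$q\cdot\tau(x_3,x_4,x_5,x_6)$&$\kappa$&$\pi_6(\alpha_1'\alpha_2')'$&$2^21^4$&20\\
\bottomrule
\end{tabular}
\medskip
\caption{Values on $J_2$}\label{values}
\end{table}

\begin{lemma}\label{detect}\leavevmode
\begin{enumerate}
\item[(a)] For $k\le7$, an element of $Q(k)$ that vanishes on $J_2$ is $0$. On $Q^0(6)$, the coefficient of $\theta$ in $\rho$ is already injective.
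\item[(b)] $Q^0(6)$ has a basis $g_{ij}$ $(i<j)$ with values $g_{ij}=(x_i,x_j)\bigwedge_{l\ne i,j}x_l$ on $V$.
\item[(c)] An element of $Q^0(8)$ that vanishes on both $J_1$ and $J_2$ is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{rho} and rows 1--5, evaluation on $J_2$ has rank at least $1,15,35$ on $Q^0(4),Q^0(6),Q^0(7)$. By \eqref{properdims} it is injective on proper elements. Since $1\in J_2$, the general case follows by induction on $k$. Rows 1 and 2 use only the coefficient of $\theta$.

(b) The 15 stated functions are linearly independent. Consider their span modulo the values of the tetrads $\tau(D_{ij}x_l,-,-,-)$. In this quotient the functions indexed by $\{i,l\}$ and $\{j,l\}$ agree up to sign, so it has dimension $\le1$. The transposition $(12)$ fixes the function indexed by $\{1,2\}$, while $(34)$ negates it. Hence the quotient is 0. Now use $\dim Q^0(6)=15$.

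(c) Let $Q_1\subseteq Q^0(8)$ be spanned by the tetrads whose entries are variables or proper Jordan polynomials. Let $Q_2\subseteq Q_1$ be generated by rows 6--9.

On $Q_2$, the map $\rho$ has rank at least $64+21+7+20=112$, while evaluation on $J_1$ is 0. Applying the construction in (b) twice gives elements of $Q_1$ whose values on $V$ are the 210 independent functions $(x_a,x_b)(x_c,x_d)\bigwedge_{l\ne a,b,c,d}x_l$.

Finally, $\kappa$ and the $\Lambda^8V$-component both vanish on $Q_1$. Together they have rank at least $20+1$ on $Q^0(8)$, by row 10 and the standard polynomial $\sum_{\sigma\in S_8}\operatorname{sgn}(\sigma)x_{\sigma1}\cdots x_{\sigma8}$. The total rank is at least $112+210+21=343=\dim Q^0(8)$.
\end{proof}

\subsection{Substitutions}

\begin{lemma}\label{right}
Consider the maps $Q(k)\otimes\SJ(m)\to Q(k+m-1)$ that substitute a Jordan polynomial in new variables for one argument.
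\begin{enumerate}
\item[(a)] They are injective for $m\le3$, $k\le8$; for $m=4$, $k\le5$; and for $m=5$, $k=4$.
\item[(b)] For $k=6$, $m=4$, substitution for the $i$-th argument has kernel $\mathcal A_i\otimes\SJ^0(4)$, where $\mathcal A_1\cap\dots\cap\mathcal A_6=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Setting a new variable to 1 shows that the kernel is an $S_m$-submodule of $Q(k)\otimes\SJ^0(m)$. This settles $m=2$. For $m=3,4$ the module $\SJ^0(m)$ is absolutely irreducible, so the kernel has the form $\mathcal A\otimes\SJ^0(m)$.

Let $m=3$ and $g\in\mathcal A$. By \eqref{Dformula},
\[
D_{\la0,\gamma_1\ra,\la0,\gamma_2\ra}\la f,\alpha\ra=2\gamma_1\gamma_2\la f',\alpha'\ra .
\]
Grassmann generators that occur nowhere else can be cancelled, so $g$ vanishes on $J_2$. Lemma \ref{detect}(a), applied after setting a variable to 1, shows that $g$ is proper. The values of $D_{a,b}c$ span $V$, so $g$ also vanishes on $J_1$. Hence $g=0$ by Lemma \ref{detect}.

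Let $m=4$. Row 5 settles $k=4$. For $k=5$, write $g\in\mathcal A$ as
\[
g=\sum_ic_i\,x_i\cdot\tau(x_1,\dots,\widehat{x_i},\dots,x_5),
\]
and substitute $q$ for $x_1$. Setting $x_i=1$ gives $c_i=0$ for $i>1$, by row 5. Then $c_1=0$ by row 10.

For $k=6$, take $\alpha_1=\gamma_1+\gamma_3\int f$ and $\alpha_2=\gamma_2+\gamma_4t$, so that $q=\frac32\gamma_1\gamma_2\gamma_3\gamma_4\la f,0\ra$. Thus $g\in\bigcap_i\mathcal A_i$ vanishes on $J_2$ whenever one of its arguments has the form $\la f,0\ra$. Taking that argument to be 1 shows that $g$ is proper. When all six arguments have the form $\la0,\alpha\ra$, the value is diagonal. So the coefficient of $\theta$ in $\rho(g)$ is always 0, and $g=0$ by Lemma \ref{detect}(a).

Let $m=5$, $k=4$. Since $\Lie(5)$ is multiplicity free, it suffices to test its five highest weight vectors. The three in \eqref{three} give nonzero tetrads on $J_1$. Rows 7 and 8 deal with $v$ and $w$.
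\end{proof}

\begin{lemma}\label{left}
The map $\SJ(r+1)\otimes Q(k)\to Q(k+r)$ given by
\[
W(z;u_1,\dots,u_r)\otimes g\longmapsto W(g;u_1,\dots,u_r)
\]
is injective for $r\le3$, $k\le6$, and for $r=k=4$.
\end{lemma}

\begin{proof}
\emph{Step 1: evaluation on $J_1$.} By induction on $k$, the kernel lies in $\SJ(r+1)\otimes Q^0(k)$. So an element of the kernel is $W\otimes\tau$ or $\sum W_{ij}\otimes g_{ij}$. In the second case, we isolate $W=W_{ij}$ by taking $x_i=x_j$ to be a unit vector orthogonal to the other $x_l$. The space $\Lambda^4V\oplus\Lambda^5V$ is stable under Jordan multiplication by $J_1$. So in both cases $W(z;u_1,\dots,u_r)=0$ for all $z\in\Lambda^4V$ and $u_i\in J_1$.

Fix the $u_i$ and write $W(z)=\sum c_{IJ}e_Ize_J$. Here $I,J$ are subsets of a finite index set, with $|I|+|J|\le4$. For $|P|=4$,
\[
0=W(e_P)=\Big(\sum c_{IJ}(-1)^{|J\cap P|}e_Ie_J\Big)e_P .
\]
The set $P$ can meet the finite index set in any subset of size $\le4$. On such subsets the functions
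\[
P\longmapsto(-1)^{|J\cap P|}=\sum_{J_0\subseteq J\cap P}(-2)^{|J_0|}\qquad(|J|\le4)
\]
are linearly independent, by triangularity. Grouping the terms by the symmetric difference of $I$ and $J$, we find that all $c_{IJ}=0$. In particular $W$ is an identity of $J_1$. Hence $W=0$ if $r\le3$, and $W\in[31^2]\oplus[21^3]$ if $r=4$.

\emph{Step 2: evaluation on $J_2$.} Let $r=k=4$. The tetrad of the four elements $\la0,\gamma_i\ra$ is $2\gamma_1\gamma_2\gamma_3\gamma_4\partial^2$. So $\rho(W(\partial^2;u_1,\dots,u_4))=0$ on $J_2$. We have $[a,\partial]=-a'\in J_2$, and the Leibniz rule gives, modulo $J_2$,
\[
[a,[b,[c,[d,\partial^2]]]]=[a,D_{c,d'}b]\cdot\partial+[a,b']\cdot[c,d']+[a,c']\cdot[b,d']+[a,d']\cdot[b,c'].
\]
Apply \eqref{basic} and Lemma \ref{rho}, using $[\la0,\gamma_1\ra,\la0,\gamma_2\ra]=2\gamma_1\gamma_2\partial$ for the first term. The last two terms cancel, and we get
\begin{equation}\label{four}
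\rho([a,[b,[c,[d,\partial^2]]]])=2\Phi(a)\Phi(D_{c,d'}b)+4\Phi(a)\Phi(b)'\Phi(c)\Phi(d)'.
\end{equation}
The possible $W$ form an $S_4$-submodule of the restriction of $[31^2]\oplus[21^3]$, which is $[31]\oplus2[21^2]\oplus[1^4]$.

The summand $[31]$ is generated by $v(x,b,z)=-(\ad x)[\ad x,\ad b](\ad x)z$. For $x=\la f,\alpha\ra$ and $b=\la0,\gamma_1\ra$, formulas \eqref{four} and \eqref{Dformula} and the Jacobi identity give
\[
\rho(v(x,b,\partial^2))=2\Phi(x)\Phi(D_{x,b}x')=-6\,\theta(\alpha\alpha'f')'\gamma_1\ne0 .
\]
So $[31]$ does not occur. If the submodule is nonzero, it therefore contains a nonzero element alternating in $u_1,u_2,u_3$. Such an element has the form
\[
W=\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,c_{\sigma^{-1}(4)}\,[u_{\sigma1},[u_{\sigma2},[u_{\sigma3},[u_{\sigma4},z]]]].
\]
Take $u_i=\la0,\gamma_ih_i(t)\ra$, and let $\lambda_i$ denote differentiation of $h_i$. Then \eqref{four} gives
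\[
\sum_\sigma c_{\sigma^{-1}(4)}\big(8\lambda_{\sigma2}\lambda_{\sigma4}-2\lambda_{\sigma3}\lambda_{\sigma4}-2\lambda_{\sigma4}^2\big)=0 .
\]
The coefficients of $\lambda_4^2$, $\lambda_1^2$ and $\lambda_1\lambda_4$ give $c_4=0$, $c_1+c_2+c_3=0$ and $c_3=4c_2$. On $J_1$, with $u_1=u_4=e_1$, $u_2=z=e_2$ and $u_3=e_3$, we have
\[
0=W=16(2c_1-c_2+c_3-2c_4)e_3=-112\,c_2e_3 .
\]
Hence $W=0$, a contradiction.
\end{proof}

\section{Post-Jordan and pre-Jordan algebras}

Let $P$ be the free split $\SJ$-algebra on $X$. The expansion map induces a surjection $P\to S$. Theorem \ref{main} says that $P_X\to S_X$ is injective if and only if $|X|\le28$.

\subsection{Relations of arity $\le28$}

For every $K\subseteq X$ choose complements
\[
(S\cap A^2)_K=(S^2)_K\oplus Z_K,\qquad S_K=(S\cap A^2)_K\oplus U_K,\qquad A_K=(A^2)_K\oplus Y_K,
\]
with $U_K\subseteq Y_K$. We work throughout in multilinear components. There $R=\FF\la Y\oplus\bar X\ra$ by Lemma \ref{free}, and the Jordan algebra $S$ is generated by $U\oplus Z$. The task is to control $Z$.

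\begin{definition}
A letter in $Y_K$ has \textbf{block} $K$. The \textbf{length} of a monomial of $R$ is its number of letters from $Y$. The space $N=R/\SJ\la U\oplus\bar X\ra$ is graded by length, and more finely by the set of blocks. If $h\in R$ has nonzero class in $N$, its \textbf{initial form} $\ini(h)\in N$ is the shortest nonzero component of that class.

For $|K|\le26$, define $\mathcal L_K\subseteq N$ as follows. If $|K|\le23$, it is 0. Otherwise it is the sum of the components $Q(k)\otimes U_{K_1}\otimes\dots\otimes U_{K_k}$ over the partitions of $K$ with all $|K_i|\ge4$, where we require $k=4$ if $|K|=24$. In all these components $k\le6$.

A basis of $Z_K$ is \textbf{admissible} if its initial forms are linearly independent and lie in $\mathcal L_K$.
\end{definition}

\begin{lemma}\label{initial}
Let $z_j$ be distinct members of admissible bases. Let $h=h_0+\sum_jW_j(z_j)$ be multilinear in at most $28$ variables, at most $27$ of them unbarred. Here $h_0\in\SJ\la U\oplus\bar X\ra$, and $W_j$ is a Jordan polynomial in $U\oplus\bar X$ and one further variable, in which it is linear. If some $W_j\ne0$, then $h$ has nonzero class in $N$, and
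\[
\ini(h)=\sum_jW_j^0(\ini(z_j)),
\]
where each $W_j^0$ is a homogeneous component of $W_j$ or $0$.
\end{lemma}

\begin{proof}
Let $\sum_jW_j^0\otimes\ini(z_j)$ be the shortest nonzero component of $\sum_jW_j\otimes\ini(z_j)$. It suffices to show that $\sum_jW_j^0(\ini(z_j))\ne0$.

Each $z_j$ uses at least 24 variables. So the blocks in $W_j$ have size $\le3$, whereas those in $\ini(z_j)$ have size $\ge4$. The blocks of a monomial therefore determine which letters came from which tensor factor. Thus the evaluation map is a direct sum of the maps of Lemma \ref{left}, tensored with spaces of letters. We have $k\le6$ and $r\le4$. If $r=4$, then $z_j$ has arity 24 and $k=4$. So all these maps are injective.
\end{proof}

\begin{proposition}\label{admissible}
For $|K|\le26$, the space $Z_K$ can be chosen to have an admissible basis. In particular $Z_K=0$ for $|K|\le23$.
\end{proposition}

\begin{proof}
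We use induction on $|K|$. Elements of $(S^2)_K$ have the form in Lemma \ref{initial}, since two letters from $Z$ would need 48 variables. So their initial forms span the space $\mathcal M$ generated by the elements $W(\ini(z))$, where $z$ has smaller arity. Every component of an element of $\mathcal M$ has a block of size $\le2$, so $\mathcal M\cap\mathcal L_K=0$.

We claim that $\ini(f)\in\mathcal M\oplus\mathcal L_K$ for every $f\in(S\cap A^2)_K$ with nonzero class in $N$. Granting this, the span of these initial forms is $\mathcal M\oplus\mathcal L'$ with $\mathcal L'\subseteq\mathcal L_K$. We lift a homogeneous basis of $\mathcal L'$. Since $\SJ\la U\ra\cap A^2\subseteq S^2$, a dimension count shows that the lifts span a complement of $(S^2)_K$, as required.

To prove the claim, subtract from $f$ its length components that lie in $\SJ\la U\ra$. Then the shortest component $g$ of $f$ represents $\ini(f)$. Its length $k$ is at least 2.

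For $\xi\in\mathfrak g_L$, let $\xi_0$ replace a letter $y$ with block $L$ by $\xi y$, and kill monomials with no such letter. The other terms produced by the derivation $\xi$ do not decrease length. So $\xi f\in\widetilde S$ has no component shorter than $k-1$, and its component of length $k-1$ is $\xi_0g$. By induction and Lemma \ref{initial}, in $N$ we have
\begin{equation}\label{key}
\xi_0g=\sum_jW_j^0(\ini(z_j)),\qquad\text{and}\qquad\xi_0g=0\ \text{ if }|L|\ge3 .
\end{equation}
The second assertion holds because at most 23 unbarred variables remain.

\emph{Step 1: $g$ is a reversible polynomial in $U$.} Consider the polynomials with a fixed set of blocks, one of which is $L$. By Lemma \ref{separate}, the maps $\xi_0$ for $\xi\in\mathfrak g_L$ have no common kernel on them. By \eqref{key}, each $\xi_0g$ is a reversible polynomial in $U\oplus\bar X$.

Fix a component of $g$ and one of its blocks $M$, and choose another of its blocks $L$. Applying the projection $Y_M\to Y_M/U_M$ gives an element killed by all $\xi_0$, hence 0. So $g\in\FF\la U\ra$. Since $\xi U_L$ consists of Jordan polynomials, $\xi_0$ commutes with reversal on $\FF\la U\ra$. Hence $g=g^*$.

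\emph{Step 2: components with a block $L$ of size $\le2$.} Group the components of $g$ by their set of blocks of size $\le2$. Both sides of \eqref{key} respect this grouping. Let $g_1$ be a group containing the block $L$.

Suppose $L=\{x_1,x_2\}$, and let $y$ belong to a basis of $U_L$. By Lemma \ref{separate}, some $\xi\in\mathfrak g_L$ sends $y$ to $\bar x_1\cdot\bar x_2$ and kills the other basis elements. Substitute $\bar x_1=y$ and $\bar x_2=1$ in \eqref{key}. This shows that the part of $g_1$ containing $y$ lies in $\mathcal M$. Hence $g_1\in\mathcal M$. If $L=\{x\}$, we use $\xi=\Delta_L$ and substitute $\bar x=x$.

\emph{Step 3: components with all blocks of size $\ge3$.} Let such a component have nonzero class in $Q(k)\otimes U_{K_1}\otimes\dots\otimes U_{K_k}$. Then $4\le k\le8$. By \eqref{key} and Lemma \ref{separate}, for every $i$ the substitution map on $Q(k)\otimes\SJ(|K_i|)$ has a nonzero kernel. Lemma \ref{right}(a) gives $|K_i|\ge4$, so $k\le6$.
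\begin{itemize}
\item If $k=4$, then all $|K_i|\ge6$, so $|K|\ge24$.
\item If $k=5$, then all $|K_i|\ge5$, so $|K|\ge25$.
\item If $k=6$ and all $|K_i|=4$, then the component lies in $\mathcal A_i\otimes U_{K_1}\otimes\dots\otimes U_{K_6}$ for every $i$. This contradicts Lemma \ref{right}(b), so again $|K|\ge25$.
\end{itemize}
In every case the component lies in $\mathcal L_K$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\le28$]
Let $|X|=n$. By induction we identify $P_K$ with $S_K$ for $K\subsetneq X$, and we take $U$ and $Z$ over these proper subsets.

By Lemma \ref{coproduct}, each element of $\bar P_X$ is the value of a multilinear Jordan polynomial $h$ in $U\oplus Z\oplus\bar X$. Every term of $h$ has a barred letter, and exactly one in the pre case. It suffices to show that if $h$ has value 0 in $R$, then $h=0$ in $\SJ\la U\oplus Z\oplus\bar X\ra$. We may fix the set of barred variables.

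Suppose $n=28$ and only $x$ is barred. Then $h$ may contain terms $\bar x\cdot(z+y)$, with $z\in Z_K$, $y\in U_K$ and $|K|=27$. All its other terms have at least two unbarred letters. Setting $\bar x=1$ gives $z+y\in S^2$, and so $z=y=0$.

In all cases $h$ now has the form in Lemma \ref{initial}. Hence all $W_j=0$. Then $h_0=0$ as well, because $U\oplus\bar X$ is part of a free generating space of $R$.
\end{proof}

\subsection{Relations of arity 7 and 8}

\begin{proof}[Proof of Corollary \ref{low}]
The first statement follows from the case $n\le28$, since $\Sp(n)=0$ for $n\le7$. In arity 8, the new identities are spanned by the splittings $f_L$ with $f\in\Sp(8)$.

Suppose $\sum_L(f^L)_L=0$ in the free post-Jordan algebra, where $f^L\in\Sp(8)$. The coproduct $C$ of Lemma \ref{coproduct} is graded by the barred variables. So each $f^L$, with the variables in $L$ barred, vanishes in $C$. Applying $d_x$ for all $x\notin L$ gives $f^L(\bar x_1,\dots,\bar x_8)=0$. The free Jordan algebra on $\bar X$ is a retract of $C$, so $f^L=0$. The dimension is $255\cdot42=10710$.
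\end{proof}

The summand with $|L|=8$ consists of the s-identities for $\circ$. The summands with $|L|=1$ correspond to the special pre-Jordan identities of \cite{BM}. The other 246 summands are independent of these, which proves the conjecture on arity 8 in \cite[\S6.4]{BBM}.

\subsection{Relations of arity $\ge29$}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge29$]
Let $c(x_1,\dots,x_5)\ne0$ be the full linearization of the polynomial $c$ of Lemma \ref{eater}. Number its variables so that some monomial begins with $x_1$. Let $p=[c,x_6]$, regarded as a Jordan polynomial. Using 24 new variables $x_{ij}$, define $y_1,\dots,y_4\in P$ by
\[
\bar y_i=p(\bar x_{i1},x_{i2},\dots,x_{i6}).
\]
We use the same symbols for their images in $A$. For a word of $p$ beginning with $x_{i1}$, the corresponding component of $y_i$ is a nonzero element of $Y^0$. So $y_i\notin A^2$, by Lemma \ref{free}.

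\emph{Step 1: the tetrad $\{y_1y_2y_3y_4\}$ lies in $S$.} Since $a\mapsto a+\bar a$ is a homomorphism $A\to\widehat T$, the element $\overline{\{y_1y_2y_3y_4\}}$ is the sum of the 15 tetrads obtained by barring a nonempty set of the $y_i$. Each of them has an entry that is a value of $p$. By Lemma \ref{eater}, it is a Jordan polynomial in the six arguments of $p$ and the three other entries.

Evaluate these Jordan polynomials in $\widehat P$ and add them. The sum is $\bar z$ for an element $z\in P$ of arity 24, whose image in $A$ is $\{y_1y_2y_3y_4\}$.

\emph{Step 2: a linear form detecting $z$.} The algebra $T$ has an involution that fixes $X$, reverses products and interchanges $\prec$ with $\succ$. It fixes $S$ pointwise. Choose a graded complement of $A^2\oplus\bigoplus_i\FF y_i$ in $A$ that is stable under the involution. By Lemma \ref{free}, there is a homomorphism $\psi\colon A\to\Gamma$ that kills this complement and sends $y_i$ to $\gamma_i$.

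The map $\psi$ carries the involution to reversal. So $\psi(S)$ lies in the span of $\gamma_1,\dots,\gamma_4$ and $\gamma_1\gamma_2\gamma_3\gamma_4$, on which the Jordan product is zero. Taking the coefficient of $\gamma_1\gamma_2\gamma_3\gamma_4$ gives a linear form $\chi$ on $P$ with
\[
\chi(P\cdot P)=0,\qquad\chi(y_i)=0,\qquad\chi(z)=2 .
\]

\emph{Step 3: the identity.} By Lemma \ref{eater}, there is a multilinear Jordan polynomial $G$ with
\[
p(x_1,\dots,x_5,\{a_1a_2a_3a_4\})=G(x_1,\dots,x_5,a_1,\dots,a_4).
\]
Define $h\in P$, multilinear of arity 29, by
\begin{equation}\label{identity}
\bar h=p(\bar x_1,x_2,\dots,x_5,z)-G(\bar x_1,x_2,\dots,x_5,y_1,\dots,y_4).
\end{equation}
By Step 1, the image of $h$ in $T$ is 0.

Suppose $h=0$. Then the right side of \eqref{identity} vanishes in the coproduct $C$ of Lemma \ref{coproduct}. Applying $d_{x_2},\dots,d_{x_5}$ gives
\[
p(\bar x_1,\dots,\bar x_5,z)=G(\bar x_1,\dots,\bar x_5,y_1,\dots,y_4)\quad\text{in }C .
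\]
By Step 2, there is a Jordan homomorphism $C\to\FF\la\epsilon,\bar X\ra/(\epsilon^2)$ that fixes $\bar X$ and sends $a\in P$ to $\chi(a)\epsilon$. It sends the right side to 0 and the left side to $2[c(\bar x_1,\dots,\bar x_5),\epsilon]\ne0$. This contradiction shows that $h\ne0$.

For $n>29$, multiply \eqref{identity} successively by $n-29$ new variables. The same argument applies, with $d_x$ also applied for the new variables, because Jordan multiplication by a new free variable is injective.
\end{proof}

\section{Concluding remarks}

\subsection{The commutative diagram}

In the conjecture of \cite[\S7.2]{BBM}, take the associative operad with the operation $ab+ba$. One path through the diagram gives the operad of $P$, and the other gives the operad of $S$. By Theorem \ref{main} they agree through arity 28 and differ in every higher arity. So the conjecture fails both for disuccessors and for trisuccessors, and neither construction preserves injective morphisms of operads.

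\subsection{Two problems}

We have worked only in characteristic 0, and we have not determined all the identities of arity $\ge29$.

\begin{problem}
Determine the $S_{29}$-module $\ker E(29)/\mathcal I(29)$. Is $\ker E$ finitely generated modulo $\mathcal I$?
\end{problem}

\begin{problem}
Prove the statement of Corollary \ref{low} on arity $\le7$ in every characteristic $p>7$, as conjectured in \cite{BBM}.
\end{problem}

\end{document}
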